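\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\sys}{\mathcal L}
\newcommand{\mach}{\mathcal M}
\newcommand{\win}{\mathtt{win}}
\newcommand{\lose}{\mathtt{lose}}
\newcommand{\halt}{\mathtt{halt}}
\newcommand{\nop}{\mathtt{nop}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Exact Reachability in Probabilistic Lossy Channel Systems Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that it is undecidable whether a \emph{probabilistic lossy channel
system} reaches a control-state with probability at least $1/2$. This holds for
every loss rate and every rational threshold strictly between 0 and 1. First, we
develop a general method that makes the contributions of all faulty runs cancel
exactly. Then, we apply it to one channel with two message types, and to three
\emph{lossy counters}. We also show that reachability probabilities can be
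transcendental and need not satisfy any algebraic differential equation in the
loss rate. Finally, we obtain undecidability of quantitative parity games on
lossy channels under any restriction of the strategies, of almost-sure mean
payoff, and of exact reachability for probabilistic noisy Turing machines.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
A \emph{lossy channel system} \cite{AJ} is a finite automaton with unbounded FIFO
buffers from which messages may vanish. With reliable buffers such an automaton
is Turing powerful \cite{BZ}, so it is the losses that make verification
possible. In a \emph{Probabilistic Lossy Channel System (PLCS)} \cite{ABRS},
every message disappears with a fixed probability $\lambda$ in every step. Long
buffers then shrink quickly, and the configurations with empty channels form a
\emph{finite attractor}: they are revisited almost surely. In many respects the
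resulting infinite Markov chain behaves like a finite one.

Three questions can be asked about the probability $p$ of a property \cite{ABM}.
\begin{itemize}
\item The \emph{qualitative} problem asks whether $p=0$ or $p=1$.
\item The \emph{approximate} problem asks for $p$ up to a given error.
\item The \emph{exact} problem asks for an expression for $p$, or at least for
the answer to questions such as $p\ge 1/2$.
\end{itemize}
Comparisons of the third kind are the basic operation of probabilistic temporal
logics such as PCTL. They are also the simplest case of every threshold problem
for Markov decision processes and games.

\paragraph{Previous work.}
The qualitative problem is decidable for PLCS \cite{ABRS}. Almost-sure B\"uchi
objectives remain decidable when one player \cite{BBS} or two players
\cite{ABAMS} choose the transitions. Abdulla, Clemente, Mayr and Sandberg
\cite{ACMS} solved almost-sure parity games for finite-memory players. Our
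starting point is the question whether their result extends from probability one
to other thresholds.

Rabinovich \cite{Rab} solved the approximate problem for PLCS, building on
\cite{IN}. There are now also approximation algorithms for long-run averages
\cite{ABMS} and for minimal reachability probabilities with one player
\cite{BBBFV}, as well as a priori bounds on the required horizon \cite{FFY}.

On the exact problem much less is known. Rabinovich \cite{Rab} asked whether the
probabilities can be expressed by standard mathematical functions. The closest
result is the partial answer of Abdulla, Ben Henda and Mayr \cite{ABM}. They show
that one cannot construct a defining formula in the first-order theory of the
real field that is \emph{uniform} in the numerical parameters of the system, and
they prove the same for noisy Turing machines \cite{AC}. This leaves open
whether $p\ge1/2$ is decidable at a given loss rate, and to our knowledge that
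question has not been answered since. For probabilistic pushdown automata it is
decidable, and the probabilities are algebraic \cite{EKM}.

In the older \emph{global-fault} model \cite{IN,Sch}, at most one message is lost
per step. There the qualitative problem is decidable for high fault rates
\cite{BE}. It is undecidable for low ones \cite{ABIJ}, where the channels can
grow forever. Such growth is impossible in the presence of a finite attractor.

\paragraph{Our contribution.}
We prove that the exact problem is undecidable. Given a Turing machine and a
rational $r\in(0,1)$, we construct a PLCS whose reachability probability exceeds
$r$ if the machine halts, and equals $r$ otherwise. The same system works for all
loss rates, and it stops with probability at least $1/2$ in every step.

A lossy simulation of a machine has faulty runs, and these can be far more likely
than the correct run. We arrange for them to cancel each other. We give two ways
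of doing so.

The first is a short checksum argument (Section~\ref{sec:checksum}). It applies
to every loss model that ignores the contents of messages and allows loss-free
steps, including the global-fault model with any fault rate below one.

The second is an algebraic framework (Section~\ref{sec:signed}), which gives our
main theorem (Section~\ref{sec:main}): undecidability holds for \emph{one channel
with two message types}, and for \emph{three channels with one message type}.
Channels of the latter kind are counters, for instance queues of impatient
customers. Their tokens cannot carry a checksum, and we use their lifetimes
instead. This settles every combination of number of channels and alphabet size,
except for one or two counters.

Section~\ref{sec:cons} draws consequences. We answer Rabinovich's question
negatively for the whole class of differentially algebraic functions, and show
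that algebraicity of the probability is $\Sigma^0_2$-complete. The threshold
version of the games of \cite{ACMS} is undecidable even if the players never have
a choice. So are a qualitative problem for PLCS, namely almost-sure mean payoff,
and the exact problem for probabilistic noisy Turing machines.

\section{Preliminaries}
\label{sec:prel}

\paragraph{Notation.}
Throughout, $\lambda\in(0,1)$ is the \emph{loss rate} and $q:=1-\lambda$. A
\emph{sign} is an element of $\{+1,-1\}$, and a random sign is \emph{fair} if it
is uniformly distributed.

\paragraph{Probabilistic Lossy Channel Systems.}
We use the standard model of \cite{ABRS,ABM}. A PLCS $\sys$ has finite sets of
control-states, channels, messages and transitions. A transition leads from one
control-state to another, and carries a positive rational weight and an
operation. The operation $c!m$ appends message $m$ to channel $c$. The operation
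$c?m$ removes $m$ from the head of $c$, and is enabled only if $c$ starts with
$m$. The operation $\nop$ does nothing.

A \emph{valuation} assigns a word of messages to each channel, and a
\emph{configuration} is a control-state together with a valuation. In one
\emph{step}, an enabled transition (if there is one) is chosen with probability
proportional to its weight and is executed. Then each message in each channel is
deleted independently with probability $\lambda$. Runs start in an initial
control-state with empty channels. We write $P_\lambda(\sys)$ for the probability
of reaching a distinguished control-state $\win$. We call $\sys$ \emph{stopping}
if it has absorbing control-states $\win$ and $\lose$, and each step from any
configuration leads to one of them with probability at least $1/2$.

Given $\sys$ and a rational $\lambda$, the number $P_\lambda(\sys)$ can be
computed to any precision \cite{Rab,ABM}. So its strict comparisons with
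rationals are in $\Sigma^0_1$, and equality and the non-strict comparisons are in
$\Pi^0_1$.

\paragraph{Queue Machines.}
A \emph{queue machine} has finitely many states and one reliable queue over
$\{0,1\}$, initially empty. Every state other than $\halt$ carries one
instruction, either ``send $x$ and go to $p'$'' or ``receive a letter $x$ and go
to $p'_x$''. Receiving from the empty queue blocks. By rotating an encoding of
the tape, queue machines simulate Turing machines with polynomial overhead
(cf.\ \cite{BZ}). Their halting problem is therefore $\Sigma^0_1$-complete. We
may and do assume that the initial state $p_0\ne\halt$ is never re-entered, and
that the queue is empty if $\halt$ is reached.

\paragraph{Register Machines.}
A \emph{register machine} has finitely many states and stores a positive integer
$n$, initially 1. For each state $p\ne\halt$ and each residue of $n$ modulo 6 it
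has an instruction $(p',\kappa)$ with $\kappa\in\{1,2,3,\frac12,\frac13\}$. The
instruction replaces $(p,n)$ by $(p',\kappa n)$. The multipliers $\frac12$ and
$\frac13$ are allowed only for residues that make $\kappa n$ an integer. Such a
machine stores two counters $i,j$ as $2^i3^j$, so its halting problem is
$\Sigma^0_1$-complete \cite{Min}.

\section{Checksums}
\label{sec:checksum}

In this section we attach a random sign to each message. The following
observation then isolates the runs without losses.

\begin{lemma}\label{lem:signs}
Let $(b_i)$ be a countable family of independent fair signs that is independent
of a random element $\omega$. Let the event $H$ and the finite index set $J$ be
determined by $\omega$. Then
\[
\Ex\Big[\one_H\prod_{i\in J}b_i\Big]=\Pr(H\text{ and }J=\emptyset).
\]
\end{lemma}
\begin{proof}
Given $\omega$, the product has expectation 1 if $J$ is empty, and 0 otherwise.
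\qed
\end{proof}

\paragraph{Blind Media.}
Consider a single channel. A \emph{medium} chooses a random set of positions to
delete between any two transitions. We call it \emph{blind} if the distribution
of this set depends only on the current and earlier lengths of the channel and on
the sets chosen earlier, and if the empty set always has positive probability.
The medium of Section~\ref{sec:prel} is blind. So is the global-fault medium,
under which each step is, with a fixed probability below one, the loss of one
uniformly chosen message. Blind media can also produce correlated bursts of
losses.

\paragraph{Construction.}
For a queue machine $\mach$ we define a stopping PLCS $\sys_\mach$ with one
channel. Its messages are pairs $(x,b)$ of a letter and a sign, called the
\emph{tag}. Its control-states are $\win$, $\lose$, and the pairs $(p,\sigma)$ of
a state of $\mach$ and a sign. It starts in $(p_0,+1)$.
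\begin{itemize}
\item If $p$ sends $x$ and goes to $p'$, then for each sign $b$ a transition of
weight 1 sends $(x,b)$ and leads from $(p,\sigma)$ to $(p',\sigma b)$.
\item If $p$ receives, then for each message $(x,b)$ a transition of weight 2
receives it and leads from $(p,\sigma)$ to $(p'_x,\sigma b)$.
\item In both cases the system can also \emph{quit}, by two $\nop$ transitions of
weight 1 that lead to $\win$ and to $\lose$.
\item A $\nop$ leads from $(\halt,+1)$ to $\win$, and from $(\halt,-1)$ to
$\lose$.
\end{itemize}

\begin{theorem}\label{thm:blind}
Over every blind medium, $\sys_\mach$ reaches $\win$ with probability greater
than $1/2$ if $\mach$ halts, and with probability exactly $1/2$ otherwise.
\end{theorem}
\begin{proof}
Record the transitions and deleted positions of a run until it quits or reaches
$\halt$. Erase the tags and the values of $\sigma$, and call the result the
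\emph{skeleton} $\omega$. The probability of a move of the skeleton never depends
on the erased data. Thus we can generate $\omega$ first, and afterwards give the
$i$-th message sent an independent fair tag $b_i$.

Let $H$ be the event that $\halt$ is reached. On $H$, let $J$ be the set of
messages that were sent but not received. A received tag enters $\sigma$ twice,
so the final value of $\sigma$ is $\prod_{i\in J}b_i$. Almost every run outside
$H$ quits, and quitting leads to $\win$ with probability $1/2$. By
Lemma~\ref{lem:signs}, the probability of reaching $\win$ is
\[
\tfrac12+\tfrac12\Ex[\one_H\,\sigma]
=\tfrac12+\tfrac12\Pr(H\text{ and }J=\emptyset).
\]
If $H$ holds and $J=\emptyset$, then nothing was lost, and the run is a halting
computation of $\mach$. Conversely, a halting computation of $\mach$ is followed
without losses with positive probability. It ends with an empty queue, so then
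$J=\emptyset$.
\qed
\end{proof}

\paragraph{Remark.}
Testing an identity with random signs goes back to Freivalds \cite{Fre}. The test
above misses half of the faulty runs. What matters is that it misses
\emph{exactly} half of them.

\section{Signed Programs}
\label{sec:signed}

We now give a general framework in which channel operations can be added and
subtracted. Fix the sets of channels and messages.

\paragraph{Polynomials.}
We multiply valuations by concatenating them channel by channel. A
\emph{polynomial} is a finite real linear combination of valuations. Thus there
is one variable $z$ for each pair of a channel and a message, and the empty
valuation is 1. Variables of different channels commute, while distinct variables
of the same channel do not. We write $\langle f\rangle$ for the sum of the
coefficients of $f$.

A finitely supported distribution on valuations is a polynomial. The losses of
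one step act on it as the algebra homomorphism $K$ with $Kz=qz+\lambda$ for every
variable $z$. Both constructions in Section~\ref{sec:main} rest on the identity
\begin{equation}\label{eq:eigen}
K(z-1)=q\,(z-1).
\end{equation}

\paragraph{Instructions.}
We define the following linear operators by their action on valuations.
\begin{itemize}
\item $I$ is the identity.
\item $Z_{c,m}$ appends $m$ to channel $c$.
\item $D_{c,m}$ removes a leading $m$ from $c$. It gives 0 if $c$ does not start
with $m$.
\item $E_c$ keeps a valuation in which $c$ is empty. It gives 0 on all others.
\end{itemize}
An \emph{instruction} is an integer linear combination of these operators. For
instructions $O_1,\dots,O_T$ we let
\[
[O_1,\dots,O_T]:=KO_T\cdots KO_2\,KO_1 .
\]
This operator performs the instructions from left to right, with losses after
each one.

\paragraph{Programs.}
A \emph{signed program} is a finite directed multigraph with an initial vertex, a
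set of final vertices, and an instruction on every edge. A path that starts in
the initial vertex and has labels $O_1,\dots,O_T$ has \emph{value}
$\langle[O_1,\dots,O_T]\,1\rangle$. Let $W_T$ be the sum of the values of all
such paths that have length $T$ and end in a final vertex. It depends on
$\lambda$.

The next lemma realizes every signed program by an ordinary PLCS. The system
follows a random path, keeps the sign of the path in its control, and uses the
sign to bias the choice between $\win$ and $\lose$. The proof is in the appendix.

\begin{lemma}\label{lem:compile}
Let a signed program and a rational $r\in(0,1)$ be given, and let
$\eta:=\min(r,1-r)/4$. One can compute a rational $\varepsilon_0\in(0,\frac14]$
and, for every rational $\varepsilon\in(0,\varepsilon_0]$, a stopping PLCS $\sys$
with the same channels and messages such that, for all $\lambda$,
\[
P_\lambda(\sys)=r+\eta\sum_{T\ge0}\varepsilon^T\,W_T .
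\]
\end{lemma}

\paragraph{Remark.}
Lemma~\ref{lem:compile} follows the idea of Turakainen's conversion of weighted
automata into probabilistic ones \cite{Tur}. Signed combinations of noisy
operations are also used to mitigate errors in quantum circuits \cite{TBG}, where
the noise is inverted gate by gate. We cannot proceed in that way, since $K$ acts
on unboundedly many messages in each step and the control can touch only one.

\section{From Signed Programs to Channels and Counters}
\label{sec:main}

This section proves our main result.

\begin{theorem}\label{thm:main}
Let $r\in(0,1)$ be rational. From a Turing machine one can compute a stopping
PLCS $\sys$ such that, for every $\lambda\in(0,1)$,
\[
P_\lambda(\sys)>r\ \text{ if the machine halts},\qquad
P_\lambda(\sys)=r\ \text{ otherwise}.
\]
The system can be chosen to have either (a) one channel and two messages, or (b)
three channels and one message.

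In both classes, for all fixed rational $\lambda,r\in(0,1)$, comparing
$P_\lambda(\sys)$ with $r$ is $\Sigma^0_1$-complete for $<$ and $>$, and
$\Pi^0_1$-complete for $\le$, $=$ and $\ge$.
\end{theorem}

The last claim follows from the first and from the upper bounds in
Section~\ref{sec:prel}. For $<$ and $\ge$, use the threshold $1-r$ and exchange
$\win$ and $\lose$. We prove (a) by encoding a reliable queue in eigenvectors of
$K$ (Lemmas~\ref{lem:queue} and~\ref{lem:series}). We prove (b) by encoding a
register in the durations of the phases of a run (Lemmas~\ref{lem:product}
and~\ref{lem:exact}).

\paragraph{A Reliable Queue from Two Messages.}
Consider one channel with messages $a$ and $b$. Let $y_a:=a-1$ and $y_b:=b-1$,
and define
\[
u:=a-b=y_a-y_b,\qquad v:=ab-ba=y_ay_b-y_by_a,\qquad g_0:=uv,\qquad g_1:=vu .
\]
We encode a word $w=w_1\cdots w_\ell$ over $\{0,1\}$ by
$\widehat w:=g_{w_1}\cdots g_{w_\ell}$. This polynomial is homogeneous of degree
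$3\ell$ in $y_a,y_b$. By (\ref{eq:eigen}), losses merely multiply it by
$q^{3\ell}$. Moreover $\langle\widehat w\rangle$ is 1 if $w$ is empty, and 0
otherwise.

The instruction $Y_m:=Z_m-I$ multiplies by $y_m$ on the right. Expand $g_x$ as a
signed sum of monomials $y_iy_jy_k$, and let $\mathit{Send}_x$ be the
corresponding signed sum of the operators $[Y_i,Y_j,Y_k]$. To receive, we let
$\Delta:=D_a+D_b$ and
\[
A:=[\Delta,D_a,D_a],\quad B:=[D_a,\Delta,D_a],\quad
\mathit{Rec}_0:=-A-B,\quad \mathit{Rec}_1:=-A .
\]
The following lemma is a direct calculation, given in the appendix.

\begin{lemma}\label{lem:queue}
Let $x\in\{0,1\}$, $w\in\{0,1\}^*$ and $n:=3|w|$. Then
\begin{align*}
\mathit{Send}_x\,\widehat w&=q^{3n+6}\,\widehat w\,g_x,&
\mathit{Rec}_x(g_x\widehat w)&=q^{3n+3}\,\widehat w,\\
\mathit{Rec}_x\,1&=0,&
\mathit{Rec}_x(g_{1-x}\widehat w)&=0 .
\end{align*}
\end{lemma}

Take a queue machine in which some states other than $p_0$ are \emph{marked}. We
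turn it into a signed program by replacing each move that sends or receives $x$
with $\mathit{Send}_x$ or $\mathit{Rec}_x$. Each of these operators is realized by
parallel paths of length three through new vertices. From every marked state, an
edge labeled $I$ leads to a new vertex. This vertex is the only final one, and it
carries the loops $\mathit{Rec}_0$ and $\mathit{Rec}_1$.

\begin{lemma}\label{lem:series}
Let $t_1<t_2<\cdots$ be the (possibly finite or empty) sequence of times at which
the machine is in a marked state. There are integers
$T_i,N_i\in[t_i,21t_i^2]$, independent of $\lambda$ and $\varepsilon$, such that
$\sum_T\varepsilon^TW_T=\sum_i\varepsilon^{T_i}q^{N_i}$.
\end{lemma}
\begin{proof}
Add up the polynomials produced by all paths of length $3t$ from $p_0$ to a state
$p$ of the machine. By Lemma~\ref{lem:queue} and induction on $t$, the sum is a
power of $q$ times $\widehat w$ if the machine is in state $p$ with queue $w$
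after $t$ steps. Otherwise it is 0. Hence only the times $t=t_i$ contribute to
the final vertex.

The loops at that vertex remove the letters of $w$ one by one. The coefficient
sum is nonzero only when exactly $|w|$ loops have been taken, and it is then a
power $q^{N_i}$. The total length is $T_i=3t+1+3|w|$, where $1\le t$ and
$|w|\le t$. Between $t$ and $2t$ send and receive operators have been applied,
each adding between 3 and $9t$ to the exponent. The edge labeled $I$ adds at most
$3t$. This gives the bounds.
\qed
\end{proof}

If only $\halt$ is marked, the sum is positive when the machine halts and empty
otherwise. Together with Lemma~\ref{lem:compile}, this proves
Theorem~\ref{thm:main}(a).

\paragraph{Counters as Stopwatches.}
Now consider channels $0,1,2$ and a single message. The variables $z_0,z_1,z_2$
commute. Let $x_c:=1-z_c$, and let $X_c:=I-Z_c$ be multiplication by $x_c$. Each
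application of $K$ multiplies $x_c$ by $q$, and $E_c$ substitutes $x_c=1$. Hence
a factor $x_c$ acts as a stopwatch. If it is introduced in step $t$, and $E_c$ is
next applied in step $t'>t$, then it contributes the scalar $q^{t'-t}$.

We will guess a computation of a register machine, spending $n$ rounds on a
configuration with register value $n$. Stopwatches on channels 0 and 1 cancel
every guess in which some new value is too small. Channel 2 is an ordinary lossy
counter, and it rules out that the new values are too large in total.

\paragraph{Candidates.}
Fix a register machine with initial state $p_0$. A \emph{candidate} is a sequence
$(p_0,n_0),\dots,(p_k,n_k)$ of states and positive integers, with $n_0=1$ and
$p_k=\halt$, such that for all $j<k$:
\begin{itemize}
\item $p_j\ne\halt$, and the instruction for $p_j$ and $n_j\bmod 6$ has the form
$(p_{j+1},\kappa_j)$;
\item $\gamma_j$ divides $n_{j+1}$, where $\kappa_j=\gamma_j/\alpha_j$ in lowest
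terms.
\end{itemize}
A halting computation is a candidate. Conversely, a candidate is the halting
computation if $n_{j+1}=\kappa_jn_j$ for all $j<k$.

For each multiplier $\kappa=\gamma/\alpha$ we fix sets
$F_\kappa,G_\kappa\subseteq\{1,\dots,10\}$ with $|F_\kappa|=\alpha+\gamma$ and
$|G_\kappa|=\alpha$ whose elements have the same sum $\nu_\kappa$:
\[
\begin{array}{c|ccccc}
\kappa&1&2&3&1/2&1/3\\\hline
F_\kappa&\ \{1,2\}\ &\ \{1,2,3\}\ &\ \{1,2,3,4\}\ &\ \{1,2,3\}\ &\ \{1,2,3,4\}\\
G_\kappa&\{3\}&\{6\}&\{10\}&\{1,5\}&\{1,2,7\}
\end{array}
\]
The program spells out a candidate in \emph{blocks} $0,\dots,k$. Block $j$
consists of $n_j$ \emph{rounds} of $L:=35$ steps. With $c:=j\bmod2$, a round of
block $j$ is as follows, where every unspecified step is $I$.
\begin{enumerate}
\item If $j>0$, steps $1,\dots,6$ are $D_2$.
\item If $j<k$, the first $6\kappa_j$ of the steps $7,\dots,24$ are $Z_2$.
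\item If $j<k$, there are two parallel paths for the steps $25,\dots,34$. The
first performs $X_c$ in the steps $35-s$ with $s\in F_{\kappa_j}$. The second
performs $X_{1-c}$ in the steps $35-s$ with $s\in G_{\kappa_j}$, and its first
label is multiplied by $-1$.
\item In the last round of the block, step 35 is $E_c$.
\end{enumerate}
A finite graph suffices for this. A vertex stores $p_j$, $c$, whether $j=0$, a
guess for $n_j\bmod6$, the number of completed rounds modulo 6, and the position
within the round. The guess is made when the block starts, and must be divisible
by $\gamma_{j-1}$. The block may end in any round that makes the guess correct.
Block 0 has one round, and the only final vertex is entered at the end of a block
with state $\halt$.

The paths to the final vertex correspond bijectively to candidates together with
a choice, in each round of the blocks $j<k$, of one of the two paths in item~3.
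The \emph{value of a candidate} is the sum of the values of its paths.

\begin{lemma}\label{lem:product}
The value of a candidate is
\[
\beta\cdot\prod_{j<k}\ \prod_{i=0}^{n_j-1}
q^{\alpha_jLi+\nu_{\kappa_j}}\big(q^{\gamma_jLi}-q^{\alpha_jLn_{j+1}}\big).
\]
Here $\beta$ is the probability that, when the prescribed operations on channel 2
are executed with losses, no receive operation finds that channel empty.
\end{lemma}
\begin{proof}
Each instruction acts on at most one variable, and both $K$ and
$\langle\cdot\rangle$ are multiplicative. So the value of a path is its sign
times a product of one factor for each channel. The operations on channel 2 are
the same on all paths of the candidate, and they give the factor $\beta$.

On channels 0 and 1, the polynomial along a path is always a scalar times a
monomial in $x_0,x_1$. Consider a round of block $j<k$ that is followed by $i$
further rounds of the same block. On the first path, the factor $x_c$ from step
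$35-s$ is evaluated at the end of block $j$, which is $Li+s$ steps later. On the
second path, the factor $x_{1-c}$ from step $35-s$ is evaluated at the end of
block $j+1$, which is $L(i+n_{j+1})+s$ steps later. The two choices therefore
contribute
\[
q^{(\alpha_j+\gamma_j)Li+\nu_{\kappa_j}}
\qquad\text{and}\qquad
-\,q^{\alpha_jL(i+n_{j+1})+\nu_{\kappa_j}} .
\]
No factor $x_0$ or $x_1$ is left at the end. The choices in different rounds can
be combined freely, so summing over them gives the stated product.
\qed
\end{proof}

\begin{lemma}\label{lem:exact}
A candidate has positive value if it is the halting computation, and value 0
otherwise.
\end{lemma}
\begin{proof}
Suppose that $n_{j+1}<\kappa_jn_j$ for some $j$. Since $\gamma_j$ divides
$n_{j+1}$, the number $i:=\alpha_jn_{j+1}/\gamma_j$ is an integer with $0<i<n_j$.
The factor for this $i$ in Lemma~\ref{lem:product} vanishes.

Thus a candidate with nonzero value satisfies $n_{j+1}\ge\kappa_jn_j$ for all
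$j<k$. It also has $\beta>0$, so it receives no more messages from channel 2 than
it sends:
\[
6\sum_{j<k}n_{j+1}\ \le\ 6\sum_{j<k}\kappa_jn_j .
\]
Hence $n_{j+1}=\kappa_jn_j$ for all $j<k$.

Conversely, assume these equalities. Block $j+1$ receives as many messages as
block $j$ has sent, so all receive operations succeed if nothing is lost. Hence
$\beta>0$. For $i<n_j$ we have $\gamma_ji<\gamma_jn_j=\alpha_jn_{j+1}$, so all
other factors are positive too.
\qed
\end{proof}

Consequently all $W_T$ are 0 if the machine does not halt. If it halts, exactly
one $W_T$ is nonzero, and that one is positive. Lemma~\ref{lem:compile} now gives
Theorem~\ref{thm:main}(b).

\paragraph{Remark.}
It is a familiar device for lossy counter machines to let all errors go in one
direction and to exclude them by a global count (cf.\ \cite{Mayr}). Losses can
enforce only upper bounds on a guessed value. The new ingredient is the product
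in Lemma~\ref{lem:product}, whose zeros enforce lower bounds.

\section{Consequences}
\label{sec:cons}

\paragraph{Closed Forms.}
An analytic function $f$ is \emph{differentially algebraic} if it satisfies
$Q(x,f,f',\dots,f^{(d)})=0$ for some nonzero polynomial $Q$. This class contains
the algebraic, exponential, trigonometric and hypergeometric functions. It is
closed under arithmetic operations, composition, inversion and integration. We
use the gap theorem of Maillet and Ostrowski (see \cite{LR}): a power series
$\sum_{i\ge1} a_ix^{N_i}$ with all $a_i\ne0$ and $N_{i+1}/N_i\to\infty$ is not
differentially algebraic.

\begin{theorem}
The following hold for PLCS with one channel and two messages.\\
(i) For every rational $\lambda$, it is $\Sigma^0_2$-complete whether
$P_\lambda(\sys)$ is rational, and also whether it is algebraic.\\
(ii) There is a system $\sys$ such that $P_\lambda(\sys)$ is transcendental for
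every rational $\lambda$, and $\lambda\mapsto P_\lambda(\sys)$ is not
differentially algebraic on any interval.
\end{theorem}
\begin{proof}
Given an enumerator for a set $U$, we build a queue machine that works in stages
$s=1,2,\dots$ Let $h(1):=2$ and $h(s+1):=2^{h(s)}$. In stage $s$ the machine runs
the first $s$ steps of the enumerator and then idles for at least $h(s)$ steps.
It ends the stage with one visit to a marked state if step $s$ has produced a new
element. The simulation overhead is polynomial, so we can arrange that stage $s$
ends at a time between $h(s)$ and $h(s)^{O(1)}$. Thus $t_{i+1}\ge t_i^3$ for all
large $i$. Lemmas~\ref{lem:compile} and~\ref{lem:series} give a system with
\[
P_\lambda(\sys)=\tfrac12+\tfrac18\sum_i\varepsilon^{T_i}q^{N_i},
\]
where the sum has $|U|$ terms.

Let $\lambda$ be rational. If $U$ is finite, then $P_\lambda(\sys)$ is rational.
Let $U$ be infinite. The sum of the first $i$ terms has denominator at most
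$C^{t_i^2}$, for a constant $C$. For large $i$ the remainder is positive and at
most $\sum_{t\ge t_{i+1}}4^{-t}\le2^{-t_i^3}$. So $P_\lambda(\sys)$ is a
Liouville number, and hence transcendental. Finiteness of $U$ is
$\Sigma^0_2$-complete, which proves hardness in (i). For membership, guess an
integer polynomial, of degree one in the rational case. That it vanishes at the
computable real $P_\lambda(\sys)$ is a $\Pi^0_1$ statement.

For (ii), take any infinite $U$. Then $P_\lambda(\sys)$ is a power series in $q$
that converges for $|q|<1$, and $N_{i+1}/N_i\ge t_i/21$ for large $i$. A
differential equation on an interval would extend to the whole disc,
contradicting the gap theorem.
\qed
\end{proof}

\paragraph{Parity Games.}
The \emph{stochastic game lossy channel systems (SG-LCS)} of \cite{ACMS} have no
weights. Each control-state has a color and belongs to Player~0 or Player~1, who
chooses an enabled transition. Losses are the only source of randomness. If no
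transition is enabled, the control-state stays the same. Player~0 wins a run if
the highest color seen infinitely often is even. We call an SG-LCS
\emph{choice-free} if at most one transition is enabled in each configuration.
For such a system, restrictions on strategies are irrelevant.

\begin{theorem}
Fix a rational $\lambda$ and let $\theta:=q^5(1-q^2)$. For choice-free SG-LCS
with two channels and colors $0,1$, it is undecidable whether Player~0 wins with
probability greater than $\theta$.
\end{theorem}
\begin{proof}
We extract fair signs from a second channel, which is empty when not in use. A
\emph{trial} sends a message $a$, sends a different message $b$, and then
receives. If it gets $b$, it is \emph{short}. This takes three steps and has
probability $(1-q^2)q$. If it gets $a$, it receives once more, and is \emph{long}
if that succeeds. This takes four steps and has probability $q^4$. In all other
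cases the system is blocked forever on the empty channel.

A \emph{toss} consists of two trials. It returns $+1$ for long then short, and
$-1$ for short then long. Otherwise it \emph{fails}, by blocking or by entering a
sink. Each result has probability $\theta$, takes seven steps, and leaves the
channel empty. So the result of a successful toss is a fair sign, independent of
the losses in the main channel.

Take $\sys_\mach$, remove all transitions to $\win$ and $\lose$, and obtain each
tag by a toss. Precede the whole system by one more toss, whose control-states
have color 1, and store its result $\tau$ in the control. Give color 0 to the
states with $p=\halt$ and $\sigma=+1$, and color 1 to those with $p=\halt$ and
$\sigma=-1$. Every other state has color 0 if $\tau=+1$, and color 1 otherwise.
The system is choice-free.

Condition on the success of the first toss, which has probability $2\theta$.
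Define the skeleton, $H$ and $J$ as in Theorem~\ref{thm:blind}, treating a toss
as a single move whose result is erased. The sign $\tau$ is fair and independent
of $H$. By Lemma~\ref{lem:signs}, Player~0 wins with conditional probability
$\frac12+\frac12\Pr(H\text{ and }J=\emptyset)$. Thus the total probability
exceeds $\theta$ if $\mach$ halts, and equals $\theta$ otherwise.
\qed
\end{proof}

\paragraph{Mean Payoff.}
Give each control-state of a PLCS a reward in $\{-1,0,1\}$, and let $R_t$ be the
reward at time $t$. The \emph{mean payoff} of a run is
$\liminf_T\frac1T\sum_{t<T}R_t$.

\begin{theorem}
For every fixed $\lambda$, it is undecidable whether the mean payoff of a
one-channel PLCS is positive almost surely.
\end{theorem}
\begin{proof}
In $\sys_\mach$, redirect all transitions into $\win$ and $\lose$ to $(p_0,+1)$,
and call them \emph{restarts}. A restart does not clear the channel. Give reward
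$\sigma$ to $(\halt,\sigma)$ and reward 0 to all other states.

From every reachable configuration, including the initial one $s_0$, one step can
lead to $s_0$. Hence the chain is irreducible and aperiodic. A channel of length
$n$ has expected length at most $q(n+1)$ after one step, so the chain is positive
recurrent by Foster's criterion. By the ergodic theorem, the mean payoff almost
surely equals $\lim_t\Ex[R_t]$.

Let $H_t$ be the event that the machine state at time $t$ is $\halt$. Let $J_t$
be the set of messages that, since the last restart or the start of the run, were
sent or received but not both. The skeleton of the infinite run is independent of
the tags, as before. Lemma~\ref{lem:signs} gives
$\Ex[R_t]=\Pr(H_t\text{ and }J_t=\emptyset)$.

If $J_t=\emptyset$, then the messages received since the restart are exactly
those sent since the restart, in the same order. The control has then followed
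the computation of $\mach$. So $\Ex[R_t]=0$ for all $t$ if $\mach$ does not halt.
If $\mach$ halts in $T$ steps, let $\delta>0$ be the probability of following its
computation from $s_0$ without losses. Since $s_0$ is entered only by restarts,
$\Ex[R_{t+T}]$ is at least $\delta$ times the probability of being in $s_0$ at
time $t$. That probability has a positive limit.
\qed
\end{proof}

\paragraph{Noisy Turing Machines.}
A \emph{probabilistic noisy Turing machine} \cite{AC,ABM} chooses its transitions
at random. In addition, in every step each tape cell is independently overwritten,
with a fixed probability in $(0,1)$, by a uniformly random tape symbol.

\begin{theorem}
For every fixed noise level, it is undecidable whether a probabilistic noisy
Turing machine reaches a given control-state with probability greater than $1/2$.
\end{theorem}
\begin{proof}
Take a deterministic one-tape machine started on the blank tape. We may assume
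that it marks the ends of the visited region, so that its control knows when a
cell is new and then ignores the content of that cell. We also assume that,
before halting, it makes a final sweep that reads each visited cell once.

The noisy machine adds a tag to each tape symbol, initially $+1$, and keeps a sign
$\sigma$, initially $+1$. In each step it quits with probability $1/2$, and it
also quits if it has no move. Quitting leads to $\win$ with probability $1/2$.
Otherwise it simulates one move. Unless the cell is considered new, it multiplies
$\sigma$ by the tag that it reads. Outside the final sweep it writes a fresh fair
tag and multiplies $\sigma$ by it. During the sweep it writes the tag $+1$. On
halting, it enters $\win$ exactly if $\sigma=+1$.

The fresh tags and the tags written by noise are independent fair signs. They are
independent of the skeleton, which consists of the untagged run and the times and
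positions of noise. Let $H$ be the event of halting, and let $J$ be the set of
these tags that entered $\sigma$ an odd number of times. By
Lemma~\ref{lem:signs}, $\win$ is reached with probability
$\frac12+\frac12\Pr(H\text{ and }J=\emptyset)$.

Suppose that the run deviates from the true computation. At the first deviation
it reads a cell whose fresh tag has been overwritten by noise. That tag enters
$\sigma$ exactly once, so $J\ne\emptyset$. Conversely, a halting computation is
followed, with no noise in the visited cells, with positive probability. Then
every fresh tag is used exactly twice and $J=\emptyset$.
\qed
\end{proof}

\section{Conclusions and Discussion}

We have shown that exact reachability is undecidable for PLCS, although the
qualitative and the approximate problem are both solvable. The thresholds 0 and 1
escape our method because cancellation needs outcomes on both sides of the
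threshold. Approximation does not help because the advantage
$P_\lambda(\sys)-r$ of a halting instance has no computable positive lower bound.
In particular, the decidability result of \cite{ACMS} does not extend to general
thresholds, whatever memory the players are allowed.

We have not settled the case of \textbf{one or two lossy counters}. Even one
lossy counter is beyond the algebraic methods that work for a reliable counter or
stack \cite{EKM}. To see this, take the signed program with a loop labeled $X_0$
at the initial vertex, and an edge labeled $E_0$ from there to the final vertex.
It has $W_{n+1}=q^{n(n+1)/2}$. Let $\lambda$ be rational, and apply
Lemma~\ref{lem:compile} with $\varepsilon=q^k$ for a large $k$. We get
\[
P_\lambda(\sys)=r+\eta\,q^{k-k(k+1)/2}\sum_{m\ge k}q^{m(m+1)/2}.
\]
This number is transcendental, because the theta series
$\sum_{m\ge0}q^{m(m+1)/2}$ is transcendental for every algebraic $q\in(0,1)$
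\cite{DNNS}. A decision procedure for one counter would thus have to decide
equalities between values of $q$-series.

\appendix
\section{Proofs of Lemmas}

\subsection*{Lemma~\ref{lem:compile}}

Splitting an edge into parallel edges whose labels add up to the old label does
not change any $W_T$. Since $E_c=(I+E_c)-I$, we may assume that every edge $e$
has a label $\mathrm{sgn}(e)\,O_e$, where $\mathrm{sgn}(e)$ is a sign and $O_e$
is one of the four operators below. To each of them we assign a list of
operations with one \emph{designated} entry.
\[
\begin{array}{l|l|l}
O_e&\ \text{list}&\ \text{designated entry}\\\hline
I&\ \nop,\ \nop&\ \text{the first}\\
Z_{c,m}&\ c!m,\ \nop&\ c!m\\
D_{c,m}&\ c?m'\text{ for every message }m',\ \nop\ &\ c?m\\
I+E_c\ &\ c?m'\text{ for every message }m',\ \nop&\ \nop
\end{array}
\]
Suppose that an enabled entry is chosen uniformly and executed. Restricted to the
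event that it is the designated one, this acts on valuations as $O_e/2$. In the
last row, for example, $\nop$ is chosen with probability 1 if $c$ is empty and
with probability $1/2$ otherwise.

Let $d\ge1$ bound the out-degrees, and let $\varepsilon_0:=1/(4d)$. The
control-states of $\sys$ are an initial state, $\win$, $\lose$, and the pairs
$(e,\sigma)$ of an edge and a sign. For a vertex $p$, let
$\rho_p:=1-2\varepsilon\deg(p)\ge\frac12$, where $\deg(p)$ is its out-degree. Let
$\chi_p$ be 1 if $p$ is final, and 0 otherwise. Define a distribution
$\mu_{p,\sigma}$ on control-states by
\begin{align*}
\mu_{p,\sigma}(e,\sigma\,\mathrm{sgn}(e))&:=2\varepsilon
\quad\text{for each edge $e$ leaving $p$},\\
\mu_{p,\sigma}(\win)&:=r\rho_p+\eta\sigma\chi_p,\\
\mu_{p,\sigma}(\lose)&:=(1-r)\rho_p-\eta\sigma\chi_p .
\end{align*}
These numbers are positive by the choice of $\eta$. Let $\mu_\bot$ give
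probability $r$ to $\win$ and $1-r$ to $\lose$.

The initial state performs $\nop$ and draws its successor from $\mu_{p_0,+1}$,
where $p_0$ is the initial vertex. A state $(e,\sigma)$, where $e$ ends in $p$,
executes a uniformly chosen enabled entry from the list for $O_e$. It draws its
successor from $\mu_{p,\sigma}$ if the entry is designated, and from $\mu_\bot$
otherwise. To obtain this behavior, give each entry one transition for each
successor, weighted by the probability of that successor, and merge identical
transitions by adding their weights. Every entry then has total weight 1. The
states $\win$ and $\lose$ have $\nop$ loops. The system is stopping and does not
depend on $\lambda$.

Let $\pi=e_1\cdots e_T$ be a path from $p_0$ to a vertex $p$, and let
$\mathrm{sgn}(\pi)$ be the product of its signs. Say that a run \emph{executes}
$\pi$ if its first $T$ control-states after the initial one belong to
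$e_1,\dots,e_T$, and it chooses the designated entry in each of them. This has
probability
\[
(2\varepsilon)^T\big\langle[\tfrac12O_{e_1},\dots,\tfrac12O_{e_T}]\,1\big\rangle
=\varepsilon^T\,\mathrm{sgn}(\pi)\,\mathrm{value}(\pi).
\]
The next control-state is then drawn from $\mu_{p,\mathrm{sgn}(\pi)}$. For fixed
$T$ these events are disjoint and have total probability at most $2^{-T}$, so the
sum below converges absolutely.

Score $1-r$ on entering $\win$ and $-r$ on entering $\lose$. Almost every run
enters one of them, so the expected score is $P_\lambda(\sys)-r$. A draw from
$\mu_\bot$ has expected score 0, and a draw from $\mu_{p,\sigma}$ has expected
score $\eta\sigma\chi_p$. Summing over all draws gives
\[
P_\lambda(\sys)-r
=\eta\sum_{\pi\text{ ending in a final vertex}}
\varepsilon^{|\pi|}\,\mathrm{value}(\pi)
=\eta\sum_{T\ge0}\varepsilon^TW_T .
\]

\subsection*{Lemma~\ref{lem:queue}}

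Write $R:=\widehat w$. By (\ref{eq:eigen}) we have $KR=q^nR$, $Ku=qu$ and
$Kv=q^2v$. Moreover,
\[
[Y_i,Y_j,Y_k]\,R=q^{(n+1)+(n+2)+(n+3)}\,R\,y_iy_jy_k ,
\]
which proves the claim for $\mathit{Send}_x$. Clearly $A\,1=B\,1=0$.

For every polynomial $f$ we have
\[
D_a(uf)=f,\quad \Delta(uf)=0,\quad D_a(vf)=bf,\quad \Delta(vf)=-uf,\quad
\Delta(bf)=f .
\]
In particular $A(uvR)=0$. The other three cases are as follows, where each arrow
is one instruction followed by $K$.
\[
\begin{array}{llll}
A:\ vuR&\to\ -q^{n+2}\,uuR&\to\ -q^{2n+3}\,uR&\to\ -q^{3n+3}R,\\[2pt]
B:\ uvR&\to\ q^{n+2}\,vR&\to\ -q^{2n+3}\,uR&\to\ -q^{3n+3}R,\\[2pt]
B:\ vuR&\to\ q^{n+1}(qb+\lambda)\,uR\ &\to\ q^{2n+3}\,uR&\to\ q^{3n+3}R .
\end{array}
\]
In the last line, the term with $\lambda$ disappears because $\Delta(uR)=0$.
Hence $-A$ maps $g_0R$ to 0 and $g_1R$ to $q^{3n+3}R$. Likewise, $-A-B$ maps
$g_0R$ to $q^{3n+3}R$ and $g_1R$ to 0.

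\end{document}
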